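\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\out}{{\rm Out}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\mcg}{{\rm MCG}}
\newcommand{\ax}{{\rm Ax}}
\newcommand{\psl}{{\rm PSL}_2(\mathbb R)}
\newcommand{\wt}{\widetilde}

\newtheorem{imain}{Theorem}
\newtheorem{icor}[imain]{Corollary}
\newtheorem{question}[imain]{Question}
\newtheorem{prop}[imain]{Proposition}
\newtheorem{lemma}[imain]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[imain]{Definition}

\title{On infinitely ended normal subgroups of K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that if a finitely generated normal subgroup of a K\"ahler group has infinitely many ends, then modulo a finite subgroup it is a non-uniform lattice in $\psl$. Moreover the conjugation action comes from a holomorphic family of punctured Riemann surfaces, and the only conjugacy classes of infinite order with a finite orbit are those of the cusps. As a consequence, a theorem of Nicol\'as on normal surface subgroups extends to all non-elementary hyperbolic groups, with cusps as the only possible exception.
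\end{abstract}

\section{Introduction}

Let $X$ be a compact K\"ahler manifold with fundamental group $\Gamma$. A finitely generated normal subgroup $G$ of $\Gamma$ gives a short exact sequence
$$1\longrightarrow G\longrightarrow\Gamma\longrightarrow Q\longrightarrow1,$$
and one would like to know how much of the rigidity of $\Gamma$ is inherited by $G$. We call the image of $Q\to\out(G)$ the \emph{monodromy group}. An element of $G$ is \emph{periodic} if its conjugacy class has a finite orbit under this group.

If $Q$ is finite, then $G$ is a K\"ahler group and has at most one end \cite{Gro,ABR}. For arbitrary $Q$, the closest earlier results are due to Nicol\'as \cite{Nic}. His main theorem says that if $G$ is a closed surface group with a non-trivial periodic element, then the extension is virtually a direct product. It generalizes results of Shiga \cite{Shi} and of Bregman and Zhang \cite{BZ}. He also rules out free products of two indecomposable groups other than $\Z$, and shows that if $G$ is one-ended, torsion-free and hyperbolic with $\out(G)$ infinite, then $G$ is virtually a surface group. In each case he finds a splitting of $G$ preserved by the monodromy and applies a theorem of Gromov and Schoen \cite{GS}. He asks what happens for free groups and for longer free products, whose automorphisms need not preserve any splitting.

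Our main result treats all groups with infinitely many ends, with no hypothesis on the monodromy. For an oriented punctured surface $S$ with a base point $*$, we view the mapping class group $\mcg(S,*)$ as a subgroup of $\aut(\pi_1(S,*))$. It acts on the Teichm\"uller space $\T(S,*)$.

\begin{imain}\label{main}
Let $G$ be a finitely generated normal subgroup of $\Gamma=\pi_1(X)$ with infinitely many ends.
\begin{enumerate}
\item The quotient of $G$ by a finite characteristic subgroup is isomorphic to a non-uniform lattice in $\psl$, in such a way that an element of infinite order is periodic if and only if it is parabolic.
\item Let $G_0$ be a torsion-free finite index subgroup of $G$ which is normal in $\Gamma$, and let $S=\mathbb H^2/G_0$. Then $S$ has genus at least $3$ and the conjugation action on $G_0$ is a morphism $\rho:\Gamma\to\mcg(S,*)$. For one of the orientations of $S$ there is a $\rho$-equivariant holomorphic map $\wt X\to\T(S,*)$ of generic rank at least $2$.
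\end{enumerate}
\end{imain}

In particular, a K\"ahler group can act on a normal free group of finite rank $n\geq2$ only through the mapping class group of a surface. For free products we obtain the following restriction.

\begin{icor}\label{cor}
A finitely generated non-trivial free product which is normal in a K\"ahler group is a free product of cyclic groups. If it is torsion-free, it is free of rank at least $6$.
\end{icor}

Together with the arguments of \cite{Nic} in the one-ended case, Theorem \ref{main} extends the main theorem of that paper to every non-elementary hyperbolic group.

\begin{imain}\label{hyp}
Let $G$ be a non-elementary hyperbolic group which is normal in a K\"ahler group. Then exactly one of the following holds.
\begin{enumerate}
\item $G$ is one-ended and the monodromy group is finite.
\item $G$ is virtually a closed surface group and no element of infinite order is periodic.
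\item $G$ is virtually free and is described by Theorem \ref{main}. Its periodic elements of infinite order are the parabolic ones.
\end{enumerate}
\end{imain}

When $G$ has trivial center, finite monodromy means that the extension is virtually a direct product. Thus an invariant conjugacy class of infinite order forces a virtual product unless it is the class of a cusp.

The proof compares an automorphism with its inverse. Using Simpson's correspondence \cite{Sim}, we show that an element of $\Gamma$ and its inverse act on the twisted homology of $G$ with the same growth in the twisting parameter. On the other hand, we show that an atoroidal automorphism of a free group violates this symmetry in some finite cover. That step rests on the asymmetry of limit trees studied by Guirardel \cite{Gui}, Handel and Mosher \cite{HM}, and Coulbois and Hilion \cite{CH}. The idea of isolating periodic orbits homologically in a finite cover, by means of a cubulation, comes from Liu's work on surfaces \cite{Liu}. The subgroup classification of Guirardel and Horbez \cite{GH} then produces a surface when $G$ is residually finite. This hypothesis is not automatic even for hyperbolic groups, according to \cite{OAI}. We remove it by an argument on relative ends in the spirit of \cite{DG,NR}.

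We do not discuss which lattices occur in Theorem \ref{main}. Our method also leaves open the analogue of Gromov's stronger theorem \cite{Gro}.

\begin{question}
Is a finitely generated normal subgroup of a K\"ahler group with positive first $\ell^2$-Betti number virtually a lattice in $\psl$?
\end{question}

The paper is organized as follows. Section \ref{s2} concerns automorphisms of free groups and does not involve K\"ahler groups. In Section \ref{s3} we prove the symmetry and find the surface in the residually finite case. In Section \ref{s4} we construct the holomorphic family, remove residual finiteness and prove the results stated above.

\section{Mapping tori of free group automorphisms}\label{s2}

\subsection{Twisted homology}

{\bf Notations.} Let $\K=\C(s)$. For a square matrix $M$ over $\K$, let $w(M)$ be the least $w\geq0$ such that the eigenvalues of $M(s)$ are $O(|s|^w)$ as $s\to\infty$ and $O(|s|^{-w})$ as $s\to0$. By Newton's identities, $w(M)\leq w$ if and only if, for all $k\geq1$, the trace of $M^k$ has poles of order at most $kw$ at $0$ and $\infty$.

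Given a morphism $\eta:H\to\Z$, we write $\K_\eta$ for $\K$ with $h\in H$ acting as $s^{\eta(h)}$. If $L$ is a finitely generated normal subgroup of $H$, then $H/L$ acts on the finite dimensional space $H_1(L;\K_\eta)$. So $w(\gamma)$ is defined on this space for each $\gamma\in H$.

\begin{prop}\label{asym}
Let $F$ be a non-Abelian free group of finite rank and let $P=F\rtimes\langle t\rangle$ be hyperbolic, with projection $\tau:P\to\Z$. Let $\mathcal E\subset P\setminus F$ be finite. Then there are a finite index subgroup $H$ of $P$, a morphism $\eta:H\to\Z$ and an element $\gamma\in H\setminus F$ such that
$$w(\gamma)\geq1\quad\mbox{and}\quad w(\gamma^{-1})\leq1/2\qquad\mbox{on }H_1(H\cap F;\K_\eta),$$
and such that every $\beta\in H$ with a non-trivial power conjugate to a power of an element of $\mathcal E$ satisfies
\begin{equation}\label{slope}
|\eta(\beta)|\leq\frac{|\tau(\beta)|}{2|\tau(\gamma)|}.
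\end{equation}
\end{prop}

We call $\tau$ the \emph{degree}. In the proof we may replace $t$ by any element of $P\setminus F$ and $P$ by the corresponding finite index subgroup, after replacing $\mathcal E$ by finitely many conjugates of powers of its elements. Let $B$ be a non-trivial free factor of $F$ of least rank whose conjugacy class has a finite orbit under $t$. We may thus assume that $t$ normalizes $B$. The induced automorphism of $B$ is fully irreducible and atoroidal, so $P_B=B\rtimes\langle t\rangle$ is hyperbolic \cite{Bri}.

\subsection{A periodic orbit which is not shared with the inverse}

Represent the action of $t$ on $B$ by an expanding train track map of a graph $Y$, affine for its Perron--Frobenius metric \cite{BH}. Lifting this map, the elements of $P_B$ of degree $\geq0$ act on the tree $\wt Y$. The group $P_B$ acts by homotheties on the limit $\mathbb R$-tree $T$, and $t$ has ratio greater than $1$. There is an equivariant surjection $\pi:\wt Y\to T$ which is isometric on edges and on their iterated images \cite{GJLL}.

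Let $\overline T$ be the metric completion of $T$. Levitt and Lustig \cite{LL} constructed a map $\mathcal Q:\partial B\to\overline T\cup\partial T$ such that $\mathcal Q(\xi)=p$ whenever $g_k\to\xi$ and $g_kq\to p\in\overline T$ for some $q\in T$. The pairs of distinct points with the same image under $\mathcal Q$ form a closed subset $L(T)$ of $\partial^2B$, and the induced map $L(T)\to\overline T$ is continuous \cite{CHL}. We denote its image by $\Omega$.

By \cite{CH,CH2}, the inclusion $T\subset\Omega$ holds if and only if the limit tree of the inverse automorphism is geometric. By \cite{Gui,HM}, both limit trees are geometric only for automorphisms induced by surface homeomorphisms, and these are not atoroidal. Replacing $t$ by $t^{-1}$ if necessary, we can therefore fix an edge $e_0$ of $\wt Y$ with
$$\pi(e_0)\not\subset\Omega .$$

Now represent the action of $t^{-1}$ on all of $F$ by a relative train track map of a graph $Z$ \cite{BH}. The elements of $P$ of degree $\leq0$ act on $\wt Z$. We will use only one property of this map: when an iterated image of an edge of an irreducible stratum is tightened, no edge of that stratum is cancelled.

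A point of $\wt Y$ or $\wt Z$ is \emph{periodic} if it is fixed by an element of non-zero degree. Periodic points are dense in $\wt Y$. On periodic points the two actions are bijective, so they extend to actions of $P_B$ and of $P$, with infinite cyclic stabilizers. We say that two periodic points, in either tree, are \emph{parallel} if their stabilizers intersect non-trivially. Parallel points of $\wt Y$ have the same image in $T$, because a homothety of ratio $\neq1$ has at most one fixed point. In particular, distinct points of $e_0$ are not parallel.

Choose a finite subtree $D\supset e_0$ whose translates cover $\wt Y$. For a periodic point $x$ put
$$\ax(x)=\{p\in P_B\mid p^{-1}x\in D\},$$
and define $\ax(z)\subset P$ in the same way for periodic $z\in\wt Z$. Such a set is invariant under the stabilizer of the point and contains elements of every degree. Two of its elements whose degrees differ by at most $1$ are at uniformly bounded distance, since only finitely many elements of a given degree send a point of a finite subtree back into it. As $\tau$ is Lipschitz, these sets are uniform quasi-geodesics of $P$. By hyperbolicity, the axes of parallel points are uniformly close in each degree. Hence all points parallel to a point of $e_0$ lie in a fixed finite subgraph $D'$ of $\wt Y\sqcup\wt Z$.

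\begin{lemma}\label{orbit}
There is a periodic point $x$ in the interior of $e_0$ which is parallel to no other point of $\wt Y$, is parallel to no point of $\wt Z$, and is fixed by no conjugate of a non-trivial power of an element of $\mathcal E$.
\end{lemma}

\begin{proof}
The last condition excludes finitely many points, since only finitely many conjugates of an element have an axis passing near $1$.

Consider periodic points $x',x,x''$ of $e_0$, parallel respectively to other points $z',z,z''$ which lie in this order in the interior of one edge of $D'$. Choose $\beta',\beta,\beta''\in P_B$ of the same non-zero degree fixing the three pairs. Put $g'_k=\beta^k\beta'^{-k}$ and $g''_k=\beta^k\beta''^{-k}$. These are elements of $B$, and
$$\beta^kx'=g'_kx',\quad\beta^kz'=g'_kz',\quad\beta^kx''=g''_kx'',\quad\beta^kz''=g''_kz''.$$

Suppose first that $z\in\wt Y$, and take the degree positive. Since $\pi$ is isometric on edges, $x$ lies between $x'$ and $x''$. The segments $\beta^k[x',x'']$ and $\beta^k[z',z'']$ contain $x$ and $z$ respectively. Their corresponding endpoints stay at bounded distance from each other and go to infinity. So for large $k$ the first segment also contains $z$. As $\pi$ is injective on it, we get $z=x$, a contradiction. Thus only finitely many points of $e_0$ are parallel to another point of $\wt Y$.

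Suppose now that $z\in\wt Z$, and take the degree negative. The three points are periodic, so their images remain in the interiors of edges of one irreducible stratum. Therefore $z=\beta^kz$ lies on the geodesic $[g'_kz',g''_kz'']$. In $T$, the points $g'_k\pi(x')=\beta^k\pi(x')$ are pairwise distinct and converge to $\pi(x)$, and the same is true of $g''_k\pi(x'')$. Along a subsequence, $g'_k$ and $g''_k$ converge to points $\xi',\xi''$ of $\partial B$. These are the ends of a line of $\wt Z$ through $z$, and $\mathcal Q(\xi')=\mathcal Q(\xi'')=\pi(x)$. Hence $\pi(x)$ belongs to the compact set $\Omega'\subset\Omega$ which is the image of the pairs of $L(T)$ whose line in $\wt Z$ meets $D'$.

It follows that $\pi(x)\in\Omega'$ for all but finitely many of the points $x\in e_0$ that are parallel to a point of $\wt Z$. The non-empty open set $e_0\setminus\pi^{-1}(\Omega')$ contains infinitely many periodic points, which proves the lemma.
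\end{proof}

Let $\alpha$ be an element of positive degree fixing this point $x$. Let $\mathcal P$ be the set of non-trivial elements of $P$ which fix a periodic point of $\wt Z$ or have a non-trivial power conjugate to a power of an element of $\mathcal E$. This set is invariant under conjugation.

\begin{lemma}\label{far}
The pair $\{\alpha^{\pm\infty}\}\subset\partial P$ is not a limit of pairs $\{\beta^{\pm\infty}\}$ with $\beta\in\mathcal P$.
\end{lemma}

\begin{proof}
The pairs coming from $\mathcal E$ form a closed discrete subset of $\partial^2P$ which does not contain $\{\alpha^{\pm\infty}\}$. Suppose that the endpoints of $\ax(z_i)$ converge to $\alpha^{\pm\infty}$, with $z_i\in\wt Z$. For every $J$ and all large $i$, the set $\ax(z_i)$ passes uniformly close to $1,\alpha,\dots,\alpha^J$. So the points $\alpha^{-j}z_i$ with $0\leq j\leq J$ lie in a finite subtree that does not depend on $J$. For large $J$, two of them are the same vertex or lie in the same open edge. Then some $\alpha^{-m}$ with $m>0$ fixes a vertex or maps an edge over itself. In both cases it fixes a point of $\wt Z$, contrary to Lemma \ref{orbit}.
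\end{proof}

\subsection{Isolating the orbit in a finite cover}

A hyperbolic free-by-cyclic group acts freely and cocompactly on a CAT(0) cube complex \cite{HaWi}, so it is virtually compact special \cite{Ago}. Consequently finite products of its quasiconvex subgroups are separable \cite{HW,Min}, and it is conjugacy separable \cite{MZ}.

\begin{proof}[Proof of Proposition \ref{asym}]
Fix such a cube complex for $P$. After subdividing it, each non-trivial $\beta$ has a combinatorial axis \cite{Hag}, along which it translates by $\|\beta\|$. The description of the sets $\ax(z)$ gives a constant $C$ with $\|\beta\|\leq C|\tau(\beta)|$ for all $\beta\in\mathcal P$.

Let $W$ be a co-oriented hyperplane crossed positively by an axis $\ell$ of $\alpha$, and let $P_W$ be its stabilizer, which is quasiconvex. No non-trivial power of $\alpha$ preserves $W$. Hence $\alpha^{\pm\infty}$ are not limit points of $W$, and $\alpha^jW$ converges to $\alpha^{\pm\infty}$ as $j\to\pm\infty$. A geodesic crossing $\alpha^{-i}W$ and $\alpha^jW$ with $i,j$ large thus has its endpoints near $\alpha^{\pm\infty}$. By Lemma \ref{far} and the invariance of $\mathcal P$, there is an even $n>0$ such that
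\begin{equation}\label{nocross}
\mbox{no axis of an element of $\mathcal P$ crosses both $W$ and $\alpha^jW$ with $|j|\geq n$.}
\end{equation}
Put $\gamma=\alpha^n$ and $R=2C\tau(\gamma)$. We claim that there is a finite index subgroup $H$ containing $\gamma$ such that:
\begin{enumerate}
\item[(a)] if $h\in H$ and $hW$ crosses $\ell$, then $h\in\langle\gamma\rangle P_W$;
\item[(b)] if $h\in H$ and $d(W,hW)\leq R$, then $h\in P_W\langle\gamma\rangle P_W$;
\item[(c)] if $\beta\in H\cap B\gamma$ fixes a point of $\wt Y$, then $\beta$ is conjugate to $\gamma$ in $P_B$.
\end{enumerate}
The elements of $P$ that would violate (a) form finitely many double cosets $\langle\gamma\rangle gP_W$, and those that would violate (b) form finitely many double cosets $P_WgP_W$. Choose a normal subgroup $P_0$ of finite index such that, modulo $P_0$, their representatives lie outside $\langle\gamma\rangle P_W$ and $P_W\langle\gamma\rangle P_W$ respectively. Then $\langle\gamma\rangle P_0$ satisfies (a) and (b). The elements of $B\gamma$ with a fixed point in $\wt Y$ form finitely many conjugacy classes. Choose a finite quotient of $P_B$ in which these classes remain distinct, and a characteristic finite index subgroup $F_0$ of $F$ such that $F_0\cap B$ dies in this quotient. This is possible since $B$ is a retract of $F$. Then $H=\langle\gamma\rangle P_0\cap\langle\gamma\rangle F_0$ also satisfies (c).

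Define $\eta(h)$ as the signed number of hyperplanes of the orbit $HW$ crossed by an edge path from a vertex $v$ to $hv$. This is a morphism, independent of $v$, and $\eta(\gamma)=1$ by (a). By (b), two distinct hyperplanes of $HW$ at distance at most $R$ form a translate of a pair $(W,\gamma^kW)$ with $k\neq0$. By \eqref{nocross}, an axis of $\beta\in\mathcal P\cap H$ therefore crosses $HW$ at intervals longer than $R$. So $|\eta(\beta)|\leq\|\beta\|/R$, and \eqref{slope} holds for all $\beta\in\mathcal P\cap H$.

Put $F'=H\cap F$ and $B'=H\cap B$. The space $H_1(F';\K_\eta)$ is a $\gamma^{-1}$-invariant subspace of $C_1(\wt Z)\otimes_{F'}\K_\eta$. On the latter, the trace of $\gamma^{-k}$ is a sum of terms $\pm s^{\eta(\beta)}$. There is one term each time an element $\beta\in F'\gamma^{-k}$ maps one of the chosen representatives of the $F'$-orbits of edges over itself. Such a $\beta$ belongs to $\mathcal P$, so $|\eta(\beta)|\leq k/2$. Hence $w(\gamma^{-1})\leq1/2$.

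We compute in the same way the trace of $\gamma$ on $C_*(\wt Y)\otimes_{B'}\K_\eta$. By (c) and Lemma \ref{orbit}, each element $\beta$ that contributes has a single fixed point, in the interior of an edge. It preserves the orientation there because $n$ is even. So the trace on $C_0$ is zero, and the trace on $C_1$ is a sum of terms $+s^{\eta(\beta)}$, one of which is $s^{\eta(\gamma)}=s$. The trace on $H_0$ is $0$ or $s$. Thus the trace of $\gamma$ on $H_1(B';\K_\eta)$ has a pole at infinity. Since $B'$ is a free factor of $F'$, this space embeds in $H_1(F';\K_\eta)$, and $w(\gamma)\geq1$.
\end{proof}

\section{K\"ahler extensions by free products}\label{s3}

\subsection{Applying Gromov and Schoen's Theorem}

We will have to pass to certain quotients of $G$, so we work in a slightly larger setting.

\begin{defi}
An \emph{admissible pair} is a pair $(\Lambda,L)=(\Gamma/G_1,G/G_1)$, where $\Gamma=\pi_1(X)$ is a K\"ahler group, $G_1\subset G$ are normal subgroups of $\Gamma$, and $G$ is finitely generated. We require that $G_1$ be killed by every surjection from a finite index subgroup of $G$ containing $G_1$ onto $\Z$ or onto a cocompact Fuchsian group.
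\end{defi}

The pair $(\Gamma,G)$ is admissible. Admissibility passes to pairs of finite index subgroups $(\Lambda',L')$ with $L'$ normal in $\Lambda'$. It is preserved when we divide by a finite characteristic subgroup of $L$, or by the intersection of the finite index subgroups of $L$. Indeed, the target groups in the definition are residually finite and have no non-trivial finite normal subgroup.

\begin{lemma}\label{curve}
Let $(\Lambda,L)$ be admissible and let $\theta$ be a morphism defined on $\Lambda$ with $\theta(L)\neq1$. Suppose that its lift to $\Gamma$ factors through a surjection onto a cocompact Fuchsian group. Then $\theta|_L$ factors through a surjection of $L$ onto a cocompact Fuchsian group. In particular, if $\theta|_L$ has finite kernel then $L$ is one-ended.
\end{lemma}

\begin{proof}
The image of $G$ in the Fuchsian group is non-trivial, finitely generated and normal. So it has finite index and is itself cocompact. By admissibility it is a quotient of $L$.
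\end{proof}

The theorem of Gromov and Schoen \cite{GS} provides such a factorization for every minimal action of a K\"ahler group on a tree which is neither a point nor a line and has no fixed end. The next lemma is the mechanism used in \cite{Nic}.

\begin{lemma}\label{tree}
Let $(\Lambda,L)$ be admissible, where $L$ has infinitely many ends. If $\Lambda$ acts on a tree and the stabilizers in $L$ of the segments of length $3$ have bounded order, then $L$ fixes a point.
\end{lemma}

\begin{proof}
Otherwise $\Lambda$ preserves the minimal subtree of $L$, on which $L$ acts with finite kernel. If this subtree were a line or had a fixed end, the hypothesis on stabilizers would make $L$ virtually cyclic. So Lemma \ref{curve} applies and gives a contradiction.
\end{proof}

\begin{lemma}\label{fp}
Let $(\Lambda,L)$ be admissible, where $L$ has infinitely many ends. Then the quotient of $L$ by a finite characteristic subgroup is a non-trivial free product.
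\end{lemma}

\begin{proof}
Let $m$ be the least order of a finite subgroup over which $L$ splits. By Linnell's accessibility theorem, $L$ has a JSJ deformation space over the subgroups of order at most $m$ \cite[Section 3.3]{GL2}. Take a minimal tree in this space. Its edge stabilizers have order $m$, and the edges with a given stabilizer form a subtree, called a cylinder. The tree of cylinders is bipartite: its vertices are the cylinders and the vertices lying in at least two cylinders. It is minimal and depends only on the deformation space \cite{GL1}, so $\Lambda$ acts on it. A subgroup of $L$ fixing a segment of length $3$ fixes two vertices of the original tree, and so has order at most $m$. By Lemma \ref{tree} there is a single cylinder. The common edge stabilizer is then the maximal finite normal subgroup of $L$, and the quotient acts with trivial edge stabilizers.
\end{proof}

\subsection{Applying Simpson's correspondence}

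Simpson \cite[Section 3]{Sim} proved that on a compact K\"ahler manifold the category of flat bundles is equivalent to the category of Higgs bundles which are iterated extensions of stable Higgs bundles with vanishing Chern classes. This equivalence extends the one given by harmonic metrics. On a harmonic bundle, changing the sign of the Higgs field replaces the flat connection by its metric adjoint. Hence the category of finite dimensional complex representations of a K\"ahler group has a self-equivalence $\mathsf C$ with
$$\mathsf C(U)\cong\overline U{}^{\,*}\quad\mbox{for every irreducible }U.$$

\begin{lemma}\label{hodge}
Let $G$ be a finitely generated normal subgroup of a K\"ahler group $\Gamma$, and let $\chi$ be a non-trivial $\Gamma$-invariant character of $G$ of finite order. Let $V\subset H_1(\ker\chi;\C)$ be the subspace on which $G$ acts by $\chi$. If $U$ is a composition factor of the $\Gamma$-module $V$, then $\overline U{}^{\,*}$ is a composition factor of $H_1(G;\C)^{\otimes k}\otimes V$ for some $k<\dim V$.
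\end{lemma}

\begin{proof}
Put $G'=\ker\chi$. Let $M$ be a representation of $\Gamma$ on which $G$ acts by $\chi$. The finite normal subgroup $G/G'$ of $\Gamma/G'$ has no non-zero invariant vector in $M$, so $H^*(\Gamma/G';M)=0$. By inflation and restriction,
\begin{equation}\label{infres}
H^1(\Gamma;M)={\rm Hom}_\Gamma(V,M).
\end{equation}
Call an extension $0\to M\to E\to\C\to0$ \emph{essential} if no proper submodule of $E$ surjects onto $\C$. Under \eqref{infres}, essential extensions correspond to surjections $V\to M$. In particular the identity gives an essential extension of $\C$ by $V$. Applying $\mathsf C$, we obtain an essential extension of $\C$ by $V'=\mathsf C(V)$.

The composition factors of $V'$ are the modules $\overline U{}^{\,*}$, and $G$ acts on them by $\chi$. If $J$ is the kernel of $\chi:\C[G]\to\C$, it follows that $J^{\dim V}V'=0$. The induced extension of $\C$ by $V'/JV'$ is essential, so $V'/JV'$ is a quotient of $V$ by \eqref{infres}. Finally $J^kV'/J^{k+1}V'$ is a quotient of $(J/J^2)^{\otimes k}\otimes V'/JV'$, and $J/J^2\cong H_1(G;\C)$ for the conjugation action of $\Gamma$.
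\end{proof}

\begin{prop}\label{sym}
Let $(\Lambda,L)$ be admissible. Let $H=L\rtimes\langle\gamma\rangle$, where $\gamma$ acts as an element of $\Lambda$, and let $\eta:H\to\Z$ be a morphism. Then $w(\gamma)=w(\gamma^{-1})$ on $H_1(L;\K_\eta)$.
\end{prop}

\begin{proof}
If $\eta$ vanishes on $L$, then $\gamma$ acts as $s^{\eta(\gamma)}$ times a constant matrix and the result is clear. Assume that it does not. Let $M(s)\in{\rm GL}_d(\mathbb Q[s^{\pm1}])$ be the matrix of $\gamma$ on $H_1(L;\mathbb Q[s^{\pm1}])$ modulo torsion. For all but finitely many roots of unity $\zeta$, the character $\chi=\zeta^{-\eta}$ of $L$ is non-trivial and $M(\zeta)$ is the matrix of $\zeta^{\eta(\gamma)}\gamma$ on the $\chi$-eigenspace of $H_1(\ker\chi;\C)$. By admissibility this homology group is unchanged when $L$ is replaced by $G$.

We apply Lemma \ref{hodge} to the stabilizer of $\chi$ in $\Gamma$, which has finite index. Let $\Sigma$ be the finite set of products of at most $d$ eigenvalues of $\gamma$ on $H_1(G;\C)$. Every eigenvalue of $\overline{M(\zeta)}{}^{\,-1}=M(\zeta^{-1})^{-1}$ is then a root of $\Delta(\zeta,\cdot)$, where
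$$\Delta(s,x)=\prod_{\mu\in\Sigma}\det(x-\mu M(s)).$$
So the matrix $\Delta(s,M(s^{-1})^{-1})^d$ vanishes for infinitely many $s$, and hence identically. Thus for every $s\in\C^*$, each eigenvalue of $M(s^{-1})^{-1}$ is the product of an element of $\Sigma$ and an eigenvalue of $M(s)$. This gives $w(\gamma^{-1})\leq w(\gamma)$. The other inequality follows by exchanging $\gamma$ and $\gamma^{-1}$.
\end{proof}

\subsection{The residually finite case}

Consider a decomposition $L=A_1*\dots*A_k*F_r$ with all $A_i$ non-trivial. The decompositions $A_1*A_2$ and $A_1*\Z$ are called \emph{sporadic}. For these it is classical that the automorphisms preserving the conjugacy classes $[A_i]$ act on the Bass--Serre tree of the one-edge splitting.

Suppose instead that $k+r\geq3$ or $(k,r)=(0,2)$, and let $Q$ be a finitely generated group of outer automorphisms preserving each $[A_i]$. Suppose that no proper free factor relative to the $A_i$, other than the $A_i$ themselves, has a conjugacy class with finite $Q$-orbit. We will use the following results, where \emph{fully irreducible} and \emph{atoroidal} are understood relative to the $A_i$.

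\begin{enumerate}
\item[(F1)] $Q$ contains a fully irreducible element. Either it contains one which is also atoroidal, or some element of $L$ which is not conjugate into any $A_i$ is periodic \cite[Theorems 1 and 2]{GH}.
\item[(F2)] The mapping torus of a fully irreducible $\phi$ acts by homotheties on its limit tree $T_\phi$, with $\phi$ of ratio $\neq1$. The arc stabilizers in $L$ are trivial and the $A_i$ are elliptic. Either all point stabilizers are conjugate into the $A_i$, or $T_\phi$ is an arational surface tree (\cite[Section 4]{GH}, \cite[Section 4]{Hor}; see also the introduction of \cite{DL}).

In the second case $L$ is the fundamental group of a bipartite graph of groups. On one side are the $A_i$. On the other is a single vertex group $V=\pi_1(\mathcal O)$, where $\mathcal O$ is a compact hyperbolic $2$-orbifold with cone points. The edge groups are the cone groups and all the boundary groups of $\mathcal O$ but one, $\langle b\rangle$. Up to conjugacy, $\langle b\rangle$ is the only point stabilizer of $T_\phi$ not conjugate into an $A_i$.
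\item[(F3)] If $\phi$ is fully irreducible and atoroidal, and no representative of a positive power of $\phi$ preserves two distinct conjugates of the $A_i$, then $L\rtimes_\phi\Z$ is hyperbolic relative to the mapping tori $A_i\rtimes\Z$ \cite[Theorem 1]{DL}.
\end{enumerate}

\begin{prop}\label{rf}
Let $(\Lambda,L)$ be admissible, where $L$ is a residually finite non-trivial free product with infinitely many ends. Then $L$ is the fundamental group of a compact hyperbolic $2$-orbifold with non-empty boundary, whose boundary elements are periodic.
\end{prop}

\begin{proof}
Among the non-trivial decompositions $L=A_1*\dots*A_k*F_r$ in which each $[A_i]$ has a finite $\Lambda$-orbit, choose one with $(r,k)$ lexicographically minimal. Such decompositions exist by Grushko's Theorem. Passing to a finite index subgroup containing $L$, we may assume that $\Lambda$ preserves each $[A_i]$. By Lemma \ref{tree} the decomposition is not sporadic. By minimality, (F1) applies to the image $Q$ of $\Lambda$ in $\out(L)$.

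\medskip\noindent{\it Step 1: $Q$ contains no fully irreducible atoroidal element.}
Suppose that $\phi$ is one. Then $T_\phi$ is not a surface tree, since $\phi$ would preserve the conjugacy class of $\langle b\rangle$. If a representative of a positive power of $\phi$ preserved two conjugates of the $A_i$, the corresponding homothety would fix their fixed points in $T_\phi$. These points would then coincide, and so would the two conjugates. Hence (F3) applies.

Choose proper characteristic subgroups $K_i$ of finite index in $A_i$ and put
$$\overline L=(A_1/K_1)*\dots*(A_k/K_k)*F_r.$$
By residual finiteness the $K_i$ can avoid any finite set of non-trivial elements. By the Dehn filling theorem \cite{Osi}, we can therefore choose them so that $\overline L\rtimes_\phi\Z$ is hyperbolic relative to the virtually cyclic groups $(A_i/K_i)\rtimes\Z$. It is then hyperbolic. Let $F$ be a characteristic free subgroup of finite index in $\overline L$, and let $P=F\rtimes\Z$. The conjugates of the groups $(A_i/K_i)\rtimes\Z$ meet $P$ in finitely many $P$-conjugacy classes of infinite cyclic groups. Let $\mathcal E$ consist of a generator for each class, and take $H,\eta,\gamma$ from Proposition \ref{asym}.

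Let $L'\subset L$ be the preimage of $F'=H\cap F$, and lift $\gamma$ to $L\rtimes_\phi\Z$. We have a $\gamma$-equivariant surjection
$$H_1(L';\K_\eta)\longrightarrow H_1(F';\K_\eta).$$
Its kernel is the sum of the images of the spaces $H_1(K';\C)\otimes\K$, where $K'$ represents the finitely many $L'$-conjugacy classes of conjugates of the $K_i$. For some $m>0$, there is $\beta\in L'\gamma^m$ normalizing the conjugate of $A_i$ that corresponds to $K'$. On the image of $H_1(K';\C)\otimes\K$, the eigenvalues of $\gamma^m$ are thus constant multiples of $s^{\eta(\beta)}$. By \eqref{slope}, $|\eta(\beta)|\leq m/2$. Consequently $w(\gamma^{-1})\leq1/2$ and $w(\gamma)\geq1$ on $H_1(L';\K_\eta)$. This contradicts Proposition \ref{sym}, applied to $L'$ and its normalizer in $\Lambda$.

\medskip\noindent{\it Step 2: the orbifold.}
By (F1), $Q$ contains a fully irreducible $\phi$, and there is a periodic element $c$ not conjugate into any $A_i$. Since $\phi$ rescales translation lengths, $c$ is elliptic in $T_\phi$. So we are in the second case of (F2), and $c$ is conjugate to a power of $b$. Shrinking $\Lambda$ again, we may assume that it preserves the conjugacy class of $c$.

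Let $\mathcal S$ be the Bass--Serre tree of the graph of groups in (F2). Distinct conjugates of the $A_i$ intersect trivially, and the edge groups are non-trivial. So a conjugate of $V$ and a conjugate of $A_i$ intersect non-trivially if and only if their vertices are adjacent, and the intersection is then an edge group.

Let $q$ be an automorphism of $L$ induced by $\Lambda$. The group $q(V)$ acts on $\mathcal S$ with elliptic boundary subgroups, and its edge stabilizers are finite or contained in boundary subgroups. If it had no fixed point, some edge stabilizer would contain an essential simple closed curve of the orbifold \cite[Section 5.1]{GL2}. Hence $q(V)$ fixes a vertex. It is not conjugate into an $A_i$, so it lies in a conjugate of $V$. The same holds for $q^{-1}$, and $V$ fixes only one vertex. Thus $q(V)$ is conjugate to $V$.

It follows that $\Lambda$ acts on $\mathcal S$ by conjugating vertex groups. Segments of length $3$ have trivial stabilizer in $L$, so $L$ fixes a vertex by Lemma \ref{tree}. Therefore $L=V$ and each $A_i$ is an edge group. The boundary groups are $\langle b\rangle$ and the infinite $A_i$, and their elements are periodic.
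\end{proof}

\section{Punctured surface groups and K\"ahler groups}\label{s4}

\subsection{Holomorphic families}

In this section $S$ is an orientable hyperbolic surface of finite area with at least one puncture. The automorphisms of $\pi_1(S,*)$ preserving the set of parabolic elements form the extended mapping class group of $(S,*)$. The inner ones form the point-pushing subgroup. This subgroup is \emph{sufficiently large}, that is, it contains two independent pseudo-Anosov elements (see \cite{FM,MP}). We will use the following facts on the Weil--Petersson metric.

\begin{enumerate}
\item[(W1)] It is K\"ahler, negatively curved and uniquely geodesic, and the length function of a closed geodesic has positive definite Hessian \cite{Wo2,Wolf}.
\item[(W2)] If $u,u'$ are holomorphic or antiholomorphic maps to Teichm\"uller space, then $d(u,u')^2$ is smooth and plurisubharmonic. Where $u\neq u'$, its Levi form is positive outside $\ker du$. Indeed, by (W1) the function $d^2$ is convex, and off the diagonal the kernel of its Hessian is a real line.
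\item[(W3)] A morphism from $\pi_1(X)$ to a mapping class group with sufficiently large image admits an equivariant pluriharmonic map from $\wt X$ to Teichm\"uller space. If this map has real rank at least $3$ somewhere, it is holomorphic or antiholomorphic. This is a theorem of Daskalopoulos and Mese \cite[Corollary 1.3]{DM}.
\end{enumerate}

We say that $\rho:\Gamma\to\mcg(S,*)$ is \emph{holomorphic of higher rank} if, for one of the orientations of $S$, there is an equivariant holomorphic map $u:\wt X\to\T(S,*)$ of generic complex rank at least $2$.

\begin{prop}\label{holo}
Let $(\Lambda,L)$ be admissible with $L=\pi_1(S,*)$, and suppose that $\Lambda$ preserves the set of parabolic elements. Then the action $\rho$ of $\Gamma$ on $L$ preserves the orientation and is holomorphic of higher rank.
\end{prop}

\begin{proof}
Let $\Gamma'$ be the preimage of a torsion-free, orientation preserving, normal subgroup of finite index in the extended mapping class group. Put $X'=\wt X/\Gamma'$. By (W3) there is a $\Gamma'$-equivariant pluriharmonic map $u$, which induces $\bar u:X'\to\T(S,*)/\rho(\Gamma')$. We show that its maximal real rank is at least $3$, following the factorization method of \cite{CT}. If the rank were at most $1$, the image of $u$ would lie in a geodesic \cite{Sam} and $\rho(\Gamma')$ would be virtually cyclic, which is false.

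Suppose that the maximal rank is $2$. Differentiating the pluriharmonic equation gives $R(du(a),du(b))\,du(\bar c)=0$ for all $a,b,c$ of type $(1,0)$. Since the curvature is negative, at a point of rank $2$ the space $du(T^{1,0})$ is a complex line. So $\ker du$ is a complex hyperplane there. By the Sard--Federer Theorem, the image of the set of points of rank at most $1$ has zero $2$-dimensional Hausdorff measure. Hence uncountably many non-empty fibers of $\bar u$ avoid this set. They are pairwise disjoint compact complex hypersurfaces.

Uncountably many of their components have the same cohomology class. Three disjoint connected divisors in the same class are contracted by a holomorphic map with connected fibers onto a curve \cite[Theorem 2]{Per}. This map then contracts every divisor in the class, so one of our components is a smooth fiber. Since $\bar u$ is constant on that fiber, $\rho|_{\Gamma'}$ factors through the orbifold fundamental group of the curve. This group is Fuchsian because $\rho(\Gamma')$ is not virtually Abelian. But $\rho$ is injective on $L$, which contradicts Lemma \ref{curve}.

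Thus $u$ is holomorphic of rank at least $2$ for a suitable orientation. For $\gamma\in\Gamma$, the map $u'=\rho(\gamma)^{-1}\circ u\circ\gamma$ is also $\Gamma'$-equivariant. The function $d(u,u')^2$ is plurisubharmonic on the compact manifold $X'$, so it is constant, and (W2) gives $u=u'$. Hence $u$ is $\Gamma$-equivariant and no $\rho(\gamma)$ acts antiholomorphically.
\end{proof}

\begin{lemma}\label{forget}
Let $\rho:\Gamma\to\mcg(S,*)$ be holomorphic of higher rank. Then $S$ has genus $g\geq3$ and no closed geodesic of $S$ has a finite orbit. The rank of $u$ does not drop when we forget $*$ or fill in punctures, as long as one puncture remains.
\end{lemma}

\begin{proof}
Pass to a finite cover of $X$ on which the punctures are not permuted. For $n\geq1$ the fibers of $\M_{g,n+1}\to\M_{g,n}$ contain no compact curve, so these maps preserve the dimension of compact subvarieties. This gives the last assertion. The spaces $\M_{0,3}$ and $\M_{1,1}$ contain no compact surface, and neither does $\M_{2,1}$ since $\M_2$ is affine. So $g\geq3$. Finally, the sum of the lengths along a finite orbit of geodesics would be a plurisubharmonic function on $X$, hence constant. By (W1) the map $\wt X\to\T(S)$ would be constant.
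\end{proof}

\subsection{Subgroups with one relative end}

We call a subgroup $H$ of $\Gamma$ \emph{small} if $\Gamma/H$ has no invariant mean and $\wt X/H$ carries a smooth plurisubharmonic function whose Levi form has rank at least $2$ somewhere. Subgroups of small subgroups are small. A section $\sigma$ of a map of $\Gamma$-sets is \emph{almost equivariant} if, for each $\gamma$, we have $\sigma(\gamma i)=\gamma\sigma(i)$ for all but finitely many $i$.

\begin{lemma}\label{section}
Let $J\to I$ be a map of $\Gamma$-sets such that the stabilizers of the points of $I$ are small. Then every almost equivariant section coincides with an equivariant section outside a finite set.
\end{lemma}

\begin{proof}
We first show that $\wt X/H$ has one end when $H$ is small. If not, take a smooth function $f_0$ with values in $\{0,1\}$ outside a compact set, each value being taken on an unbounded set. We use the standard construction of \cite{DG,NR}. By non-amenability the Laplacian is invertible on $L^2$, so there is a harmonic $f$ with $f-f_0\in W^{1,2}$. By bounded geometry $f-f_0$ tends to $0$ at infinity, so $f$ is a proper map onto $(0,1)$. It has finite energy and is therefore pluriharmonic \cite{Gro}.

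Let $\psi$ be the plurisubharmonic function, $\omega$ the K\"ahler form and $n=\dim X$. For every smooth $\kappa\geq0$ with compact support in $(0,1)$, Stokes' formula gives
$$\int\kappa(f)\,df\wedge d^cf\wedge dd^c\psi\wedge\omega^{n-2}=0.$$
The integrand is non-negative, so $df=0$ on the open set where $dd^c\psi$ has rank at least $2$. Then $f$ is constant, a contradiction.

Now let $\sigma$ be almost equivariant. The set $\sigma(I)$ has finite boundary in the Schreier graph of $J$, and each component of this graph has one end. So $\sigma(I)$ differs by a finite set from an invariant set $J'$. The points of $I$ over which $J'$ does not have exactly one element form a finite invariant set. This set is empty, since all orbits in $I$ are infinite.
\end{proof}

\subsection{Free products with a punctured surface group}

The next proposition deals with the free factors that finite quotients do not detect.

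\begin{prop}\label{cyclic}
Let $\Lambda$ be a quotient of $\Gamma$ with a normal subgroup $L=A*F$, where $F=\pi_1(S,*)$, and suppose that $\Lambda$ preserves the conjugacy class of $A$. Let $K$ be the normal closure of $A$. If the action $\rho$ of $\Gamma$ on $F=L/K$ is holomorphic of higher rank, then $A$ is cyclic.
\end{prop}

\begin{proof}
Assume $A\neq1$ and let $N$ be the normalizer of $A$ in $\Lambda$. Then $\Lambda=LN$ and $L\cap N=A$. Since $A$ acts trivially on $F$, the formula $\rho_0(gq)=\rho(q)$, for $g\in L$ and $q\in N$, defines a second morphism to $\mcg(S,*)$. It agrees with $\rho$ on $KN$ and has the same projection to $\mcg(S)$. We regard $\Lambda$-sets as $\Gamma$-sets. Let $I\subset F$ be the set of primitive, positively oriented parabolic elements, with the action $\rho_0$.

\medskip\noindent{\it Step 1: the stabilizers of the points of $I$ and of $\Lambda/KN$ are small.}
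For $c\in I$, pushing $*$ along $c$ is a Dehn twist about a curve $\delta_c$ which surrounds $*$ and one puncture. The stabilizers of $c$ and $\delta_c$ coincide. Every essential simple closed curve of $S\setminus\{*\}$ is either some $\delta_c$ or is essential in $S$.

No $c\in I$ has a finite orbit. Indeed, the stabilizer of $c$ in $\mcg(S,*)$ is a central extension by $\Z$ of the stabilizer of a puncture in $\mcg(S)$. Its Euler class is, up to sign, the Chern class of the cotangent line at that puncture. A finite orbit would make this class vanish on a finite cover of $X$. But it is pulled back from $\M_{g,1}$, where it is represented by a K\"ahler form \cite{Wo1}, and the map to $\M_{g,1}$ is non-constant by Lemma \ref{forget}.

By the same lemma, it follows that no essential curve of $S\setminus\{*\}$ has a finite $\rho_0$-orbit. Let $v:\wt X\to\T(S)$ be the projection of $u$. It has rank at least $2$, so
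\begin{equation}\label{square}
\int_Xv^*\omega_{WP}^2\wedge\omega^{n-2}>0.
\end{equation}
In particular the image of $\Gamma$ in $\mcg(S)$ is not virtually cyclic. Hence $\rho_0(\Gamma)$ is sufficiently large \cite[Theorem 4.6]{MP}, and (W3) gives a $\rho_0$-equivariant map $u_0:\wt X\to\T(S,*)$. Its projection to $\T(S)$ is equivariantly homotopic to $v$. By \eqref{square}, $u_0$ has real rank at least $4$ somewhere, so it is holomorphic or antiholomorphic.

For the stabilizer of $c$ we use the length of $\delta_c$ composed with $u_0$. An invariant mean on the orbit of $c$ would give a $\rho_0(\Gamma)$-invariant probability measure on the space of projective measured laminations. Two independent pseudo-Anosov elements rule this out. For the preimage of $KN$ we use $d(u,u_0)^2$ and (W2). Here $u\neq u_0$ on a dense open set, because $\rho_0(L)$ is trivial and $\rho(L)$ is infinite. There is no invariant mean on $\Lambda/KN$ since $F$ acts freely on it.

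\medskip\noindent{\it Step 2: an $A$-bundle over the circle.}
We have $K=\mathop{*}_{x\in F}xAx^{-1}$. Let $K_1$ be the kernel of the retraction $K\to A$ that kills the other factors. It is generated by the groups $gAg^{-1}$ with $g\in L\setminus K$, so it is normalized by $N$, and $KN=K_1\rtimes N$. We identify $K_1\backslash L$ with $A\times F$ by $(a,x)\mapsto K_1ax$. Right multiplication by $F$ does not change the first coordinate, and right multiplication by $A$ changes it only when $x=1$. So right multiplication by a fixed element of $L$ changes it for only finitely many $x$.

An element $q\in N$ acts on $K_1\backslash L$ by conjugation, in the form
$$q(a,x)=(qaq^{-1}\kappa_q(x),\,\rho(q)x).$$
By the previous observation, $\kappa_q:F\to A$ changes along only finitely many edges of the Cayley tree of $F$. It therefore extends to a locally constant function on $F\cup\partial F$. Thus $N$ acts by homeomorphisms on $A\times(F\cup\partial F)$. On $A\times\partial F$, its subgroup $A$ acts by left multiplication.

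The circle $\partial\mathbb H^2$ is obtained from $\partial F$ by identifying the two fixed points $c^\pm$ of each $c\in I$. Let $J_c$ be the set of $A$-equivariant bijections $A\times\{c^-\}\to A\times\{c^+\}$. The group $N/A=\Lambda/L$ acts on $J=\bigsqcup J_c$, over its action on $I$. The section given by $(a,c^-)\mapsto(a,c^+)$ is almost equivariant. Indeed, an edge of the Cayley tree lies on the axes of only finitely many $c\in I$, so $\kappa_q(c^-)=\kappa_q(c^+)$ for all but finitely many $c$. By Lemma \ref{section}, we can make this section equivariant by changing it at finitely many points.

Glue $A\times\partial F$ along the resulting bijections. All but finitely many of them are the identity on $A$, so we get a principal $A$-bundle over the circle, on which $N$ acts. Let $\mathcal Y$ be its set of connected components. The stabilizers of the action of $A$ on $\mathcal Y$ are cyclic, being generated by the holonomy around the circle. We also have a locally constant $N$-equivariant map $y:A\times\partial F\to\mathcal Y$.

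\medskip\noindent{\it Step 3: the bundle is connected.}
Extend $y$ to a locally constant map on $A\times(F\cup\partial F)$ which is equivariant for left multiplication by $A$, and regard it as a function on $L$. Let $KN$ act on $\mathcal Y$ through $N$. Then $y(kg)=ky(g)$ for $k\in K$. Moreover, for fixed $h\in L$ and $q\in N$,
$$y(gh)=y(g)\quad\mbox{and}\quad y(qgq^{-1})=qy(g)$$
outside finitely many cosets of $K$. Indeed, both sides are locally constant and agree over $\partial F$. These identities say that
$$\sigma(gKN)=[g,y(g^{-1})],\qquad g\in L,$$
is a well-defined almost equivariant section of $\Lambda\times_{KN}\mathcal Y\to\Lambda/KN$. By Lemma \ref{section} there is an equivariant section, so $KN$ fixes a point of $\mathcal Y$. The stabilizer of this point in $A$ is $A$ itself, which is therefore cyclic.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{main}]
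By Lemma \ref{fp}, it suffices to prove the conclusions for an admissible pair $(\Lambda,L)$ where $L$ is a non-trivial free product with infinitely many ends.

Suppose first that $L$ is residually finite. By Proposition \ref{rf} it is a non-uniform lattice in ${\rm Isom}(\mathbb H^2)$ whose parabolic elements are periodic. Let $L_0$ be a torsion-free, orientation preserving, characteristic subgroup of finite index. A finite index subgroup of $\Lambda$ preserves the set of parabolic elements of $L_0$. By Proposition \ref{holo} and Lemma \ref{forget}, no hyperbolic element is periodic. The parabolic elements are thus exactly the periodic elements of infinite order, so all of $\Lambda$ preserves them. Proposition \ref{holo} now applies to $(\Lambda,L_0)$ and shows that $L$ preserves the orientation. This proves (1). Applying Proposition \ref{holo} and Lemma \ref{forget} to the image of $G_0$ gives (2).

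It remains to show that $L$ is residually finite. Let $L=A_1*\dots*A_k*F_r$ be a Grushko decomposition. We may assume that $\Lambda$ preserves each $[A_i]$. A free product of residually finite groups is residually finite, so it is enough to treat the $A_i$.

If $r\leq1$, killing suitable factors $A_j$ gives a $\Lambda$-invariant sporadic quotient of $L$ having $A_i$ as a factor. If this quotient is infinite dihedral, $A_i$ is finite. Otherwise we apply Lemma \ref{curve} to the action of $\Lambda$ on its Bass--Serre tree, on which $A_i$ acts faithfully. Then $A_i$ embeds in a Fuchsian group and is residually finite.

If $r\geq2$, let $\overline A_i$ and $\overline L=\overline A_1*\dots*\overline A_k*F_r$ be the largest residually finite quotients. The first part of the proof applies to $\overline L$. Replacing $L$ by a finite index subgroup, and taking a new Grushko decomposition, we may assume that $\overline L=\pi_1(S',*)$, with an action that is holomorphic of higher rank. We still have $r\geq2$, and we may again assume that each $[A_i]$ is invariant.

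Each non-trivial $\overline A_i$ is finitely generated and of infinite index. If it were not parabolic, the boundary of its convex core would give a closed geodesic with finite orbit, contrary to Lemma \ref{forget}. Being a free factor, it is a maximal parabolic subgroup. Hence $F_r$, the quotient of $L$ by all the $A_i$, is the fundamental group of a surface $S$ obtained by filling in some punctures of $S'$. At least one puncture remains since $F_r$ is free. By Lemma \ref{forget} the action on $F_r$ is holomorphic of higher rank. Proposition \ref{cyclic}, applied to the quotient $A_i*F_r$, shows that $A_i$ is cyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A non-trivial free product other than $\Z/2*\Z/2$ has infinitely many ends and no non-trivial finite normal subgroup. By Theorem \ref{main} it is a non-uniform lattice in $\psl$, hence a free product of cyclic groups. If it is torsion-free we can take $G_0=G$, and a punctured surface of genus at least $3$ has fundamental group of rank at least $6$.
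\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
The three cases are mutually exclusive. If $G$ has infinitely many ends, Theorem \ref{main} gives (3). Suppose that $G$ is one-ended and that the monodromy group is infinite. We argue as in \cite{Nic}.

If $G$ is not virtually a surface group, its canonical JSJ tree is non-trivial and $\aut(G)$ acts on it (\cite{Bow}, \cite[Theorem 1.4]{Lev}). The edge stabilizers in $G$ are two-ended. Since $G$ is non-elementary, it acts with finite kernel and preserves no line and no end. By Lemma \ref{curve}, $G$ is a cocompact Fuchsian group modulo a finite subgroup, a contradiction.

So $G$ is virtually a surface group. If an element of infinite order were periodic, then by \cite[Section 4.3]{Nic} a finite index subgroup of $\Gamma$ would be a product $G'\times Q'$, with $G'$ of finite index in $G$. Finite index subgroups of $G$ have finite centralizer in $G$, so only finitely many automorphisms of $G$ fix $G'$ pointwise. The monodromy group would then be finite. This proves (2).
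\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ago} I.~Agol, \emph{The virtual Haken conjecture}, Doc. Math. {\bf 18} (2013).

\bibitem{ABR} D.~Arapura, P.~Bressler and M.~Ramachandran, \emph{On the fundamental group of a compact K\"ahler manifold}, Duke Math. J. {\bf 68} (1992).

\bibitem{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. {\bf 135} (1992).

\bibitem{Bow} B.~Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. {\bf 180} (1998).

\bibitem{BZ} C.~Bregman and L.~Zhang, \emph{On K\"ahler extensions of abelian groups}, arXiv preprint (2016).

\bibitem{Bri} P.~Brinkmann, \emph{Hyperbolic automorphisms of free groups}, Geom. Funct. Anal. {\bf 10} (2000).

\bibitem{CT} J.~Carlson and D.~Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES {\bf 69} (1989).

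\bibitem{CH} T.~Coulbois and A.~Hilion, \emph{Botany of irreducible automorphisms of free groups}, Pacific J. Math. {\bf 256} (2012).

\bibitem{CH2} T.~Coulbois and A.~Hilion, \emph{Rips induction: index of the dual lamination of an $\mathbb R$-tree}, Groups Geom. Dyn. {\bf 8} (2014).

\bibitem{CHL} T.~Coulbois, A.~Hilion and M.~Lustig, \emph{$\mathbb R$-trees and laminations for free groups II}, J. London Math. Soc. {\bf 78} (2008).

\bibitem{DL} F.~Dahmani and R.~Li, \emph{Relative hyperbolicity for automorphisms of free products and free groups}, J. Topol. Anal. {\bf 14} (2022).

\bibitem{DM} G.~Daskalopoulos and C.~Mese, \emph{Rigidity of Teichm\"uller space}, Invent. Math. {\bf 224} (2021).

\bibitem{DG} T.~Delzant and M.~Gromov, \emph{Cuts in K\"ahler groups}, Progr. Math. {\bf 248} (2005).

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press (2012).

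\bibitem{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. {\bf 93} (1998).

\bibitem{Gro} M.~Gromov, \emph{Sur le groupe fondamental d'une vari\'et\'e k\"ahl\'erienne}, C. R. Acad. Sci. Paris {\bf 308} (1989).

\bibitem{GS} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES {\bf 76} (1992).

\bibitem{Gui} V.~Guirardel, \emph{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 38} (2005).

\bibitem{GH} V.~Guirardel and C.~Horbez, \emph{Boundaries of relative factor graphs and subgroup classification for automorphisms of free products}, Geom. Topol. {\bf 26} (2022).

\bibitem{GL1} V.~Guirardel and G.~Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. {\bf 15} (2011).

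\bibitem{GL2} V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque {\bf 395} (2017).

\bibitem{HaWi} M.~Hagen and D.~Wise, \emph{Cubulating hyperbolic free-by-cyclic groups: the general case}, Geom. Funct. Anal. {\bf 25} (2015).

\bibitem{Hag} F.~Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, Ann. Math. Qu\'ebec {\bf 47} (2023).

\bibitem{HW} F.~Haglund and D.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. {\bf 17} (2008).

\bibitem{HM} M.~Handel and L.~Mosher, \emph{Parageometric outer automorphisms of free groups}, Trans. Amer. Math. Soc. {\bf 359} (2007).

\bibitem{Hor} C.~Horbez, \emph{The Tits alternative for the automorphism group of a free product}, arXiv:1408.0546.

\bibitem{Lev} G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata {\bf 114} (2005).

\bibitem{LL} G.~Levitt and M.~Lustig, \emph{Irreducible automorphisms of $F_n$ have north-south dynamics on compactified outer space}, J. Inst. Math. Jussieu {\bf 2} (2003).

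\bibitem{Liu} Y.~Liu, \emph{Virtual homological spectral radius of surface automorphisms}, J. Amer. Math. Soc. {\bf 33} (2020).

\bibitem{MP} J.~McCarthy and A.~Papadopoulos, \emph{Dynamics on Thurston's sphere of projective measured foliations}, Comment. Math. Helv. {\bf 64} (1989).

\bibitem{Min} A.~Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra {\bf 304} (2006).

\bibitem{MZ} A.~Minasyan and P.~Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. {\bf 91} (2016).

\bibitem{NR} T.~Napier and M.~Ramachandran, \emph{Structure theorems for complete K\"ahler manifolds and applications to theorems of Lefschetz type}, Geom. Funct. Anal. {\bf 5} (1995).

\bibitem{Nic} F.~Nicol\'as, \emph{On finitely generated normal subgroups of K\"ahler groups}, arXiv:2102.01128.

\bibitem{OAI} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint (2026), github.com/openai/math.

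\bibitem{Osi} D.~Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. {\bf 167} (2007).

\bibitem{Per} J.~V.~Pereira, \emph{Fibrations, divisors and transcendental leaves}, J. Algebraic Geom. {\bf 15} (2006).

\bibitem{Sam} J.~H.~Sampson, \emph{Some properties and applications of harmonic mappings}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 11} (1978).

\bibitem{Shi} H.~Shiga, \emph{On monodromies of holomorphic families of Riemann surfaces and modular transformations}, Math. Proc. Cambridge Philos. Soc. {\bf 122} (1997).

\bibitem{Sim} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES {\bf 75} (1992).

\bibitem{Wolf} M.~Wolf, \emph{The Weil--Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. {\bf 91} (2012).

\bibitem{Wo1} S.~Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. {\bf 85} (1986).

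\bibitem{Wo2} S.~Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. {\bf 25} (1987).

\end{thebibliography}
\end{document}
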